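# A short proof of the Cléry–van der Geer theorem on vector-valued Picard modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cléry and van der Geer proved that the Picard modular forms of weights $(1,k)$ on $\Gamma[\sqrt{-3}]$ are generated over the scalar forms by three cusp forms with one relation. Their proof rests on a Riemann–Roch dimension formula. We give a half-page proof, which identifies the module with the syzygies of the three variables of a polynomial ring. We then derive their other structure theorems from closed formulas for the generators and Cramer's rule.

## 1. Introduction

Let $\mathcal M_j^\ell$ be the module of Picard modular forms on $\Gamma[\sqrt{-3}]$ of weights $(j,k)$, $k\in\mathbb Z$, and character $\det^\ell$. Let $\Sigma_j^\ell$ be its submodule of cusp forms. Both are modules over $M=\mathcal M_0^0=\mathbb C[\varphi_0,\varphi_1,\varphi_2]$ and carry an action of $S_4$. We write $s[\mu]$ for the irreducible representation attached to a partition $\mu$ of $4$.

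The main theorem of [CG] is the following (Theorem 1.1 there, in the equivariant form of §13).

**Theorem 1.** *The $M$-module $\mathcal M_1^0$ is generated by the three cusp forms*
$$\Phi_0=\varphi_1d\varphi_2-\varphi_2d\varphi_1,\quad \Phi_1=\varphi_2d\varphi_0-\varphi_0d\varphi_2,\quad \Phi_2=\varphi_0d\varphi_1-\varphi_1d\varphi_0$$
*of weight $(1,7)$, which span a representation $s[2,1,1]$. The module of relations is generated by the $S_4$-invariant relation $\varphi_0\Phi_0+\varphi_1\Phi_1+\varphi_2\Phi_2=0$.*

**Previous work.** The proof in [CG] computes the Hilbert function of the submodule generated by the $\Phi_i$ and compares it with a dimension formula. That formula is due to Bergström and van der Geer [BG], who use Riemann–Roch and the holomorphic Lefschetz formula. The other structure theorems of [CG] also depend on dimension formulas, and on expansions along modular curves. A later construction of the generators by invariant theory [CG2] uses theta gradients and such expansions. I know of no published proof of Theorem 1 that avoids the dimension formula.

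For other groups, Wieber [W] and Freitag and Salvati Manni [FS] proved structure theorems without dimension formulas. The closest to ours is [FS], on a three-dimensional ball. There a form is expanded by Cramer's rule in a subset of the brackets, and its character is used to cancel the ramification factor. The remaining denominators are handled by intersecting modules, with computer algebra.

**What is new.** The structure theorems are due to Cléry and van der Geer; the proofs are new.

* For Theorem 1 we wedge a form with all three $\Phi_i$ at once. No denominators arise, and one identity gives both the generators and the relation (§3).
* For the other modules we write every generator in terms of four forms $L_a=B+x_aA$. Holomorphy, independence, cuspidality and the $S_4$-action are read off from these formulas, and generation follows by adding weights (§§4–5). This covers all the structure theorems of [CG, §§13–15].

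We use no dimension formula, no cohomology, no machine computation and no result proved in [CG]. The only substantial input is the classical ring of scalar forms, which [CG] also assumes.

Dividing by a Jacobian is the idea of Solomon's theorem on reflection groups [So]; for ball quotients see [FS] and [WW]. The determinant argument in §4 is modelled on Saito's criterion [Sa].

## 2. Definitions and classical facts

Let $\rho=e^{2\pi i/3}$, and let $\Gamma$ be the unitary group of $z_1\bar z_2+z_2\bar z_1+z_3\bar z_3$ over $\mathbb Z[\rho]$. Let $\Gamma_1$ be the subgroup of determinant $1$, and $G=\Gamma[\sqrt{-3}]$ the subgroup of matrices congruent to $1$ modulo $\sqrt{-3}$. On $G$ we have $\det^3=1$. The group $\Gamma$ acts on
$$\mathbb B=\{(u,v):2\operatorname{Re}v+|u|^2<0\},\qquad (z_1:z_2:z_3)=(v:1:u).$$
With $\lambda_g=g_{21}v+g_{22}+g_{23}u$, the Jacobian determinant of $g$ is $\det(g)\lambda_g^{-3}$.

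A *form of weight $(j,k)$ and character $\det^\ell$* is a homogeneous polynomial $F$ of degree $j$ in commuting symbols $du,dv$, with holomorphic coefficients, such that
$$g^*F=\det(g)^\ell\,\lambda_g^{k-j}F\qquad(g\in G).$$
This is the definition of [CG], whose automorphy factors are $j_1=\lambda_g$ and $j_2$, with $j_2^{-1}$ equal to $\lambda_g$ times the transposed Jacobian matrix.

Let $F_0,\dots,F_j\in\mathcal M_j^\ell$ have weights $(j,k_i)$. For a $2\times2$ matrix $T$ we have $\det\operatorname{Sym}^jT=(\det T)^{j(j+1)/2}$. Hence the determinant of the coefficients of the $F_i$ is a scalar form of
$$\text{weight }\ \sum k_i+\tfrac{j(j+1)}2\quad\text{and character }\ {\det}^{(j+1)\ell-j(j+1)/2}.\tag{1}$$
For $j=1$ we denote this scalar form by $F_0\wedge F_1$.

The group $\Gamma_1/(\Gamma_1\cap G)$ is the symmetric group $S_4$ on the four cusps. It acts by $F\mapsto\lambda_g^{j-k}g^*F$, compatibly with products and determinants.

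By Koecher's principle, a form is a power series in $w=e^{2\pi v/\sqrt3}$ with coefficients depending on $u,du,dv$. Its order in $w$, written $\operatorname{ord}F$, is additive on products. The form $F$ is a *cusp form* if $\operatorname{ord}\sigma F\ge1$ for all $\sigma\in S_4$.

We use the following description of the scalar forms, due to Feustel and Holzapfel. See [H] and [Fi], or the summary in [BG, §2]; the expansions in (S4) are in [Fi].

* **(S1)** $M$ is a polynomial ring on three forms $\varphi_i$ of weight $3$. The map $\pi=(\varphi_0:\varphi_1:\varphi_2)$ identifies $G\backslash\mathbb B$ with $\mathbb P^2$ minus four points.
* **(S2)** There is a form $\zeta$ of weight $6$ with $\mathcal M_0^1=\zeta M$ and $\mathcal M_0^2=\zeta^2M$.
* **(S3)** Put $x_1=\varphi_0+\varphi_1+\varphi_2$ and $x_{i+2}=x_1-4\varphi_i$, so that $\sum x_a=0$. Then $\sigma x_a=\operatorname{sgn}(\sigma)x_{\sigma(a)}$ and $\sigma\zeta=\operatorname{sgn}(\sigma)\zeta$. After scaling, $\zeta^3=\prod_{a<b}(x_a-x_b)$.
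* **(S4)** $\varphi_i=1+O(w)$ and $\operatorname{ord}\zeta=1$.

In particular $V=\langle\varphi_0,\varphi_1,\varphi_2\rangle$ is $s[2,1,1]$, the representation of $S_4$ by rotations of a cube. So $\Lambda^2V\cong V$ and $\Lambda^3V$ is trivial.

## 3. Proof of Theorem 1

Write $\varphi=(\varphi_0,\varphi_1,\varphi_2)$. Then $(\Phi_0,\Phi_1,\Phi_2)=\varphi\times d\varphi$, so $\sum\varphi_i\Phi_i=0$.

Since $\Phi_0=\varphi_1^2\,d(\varphi_2/\varphi_1)$, and cyclically, the $\Phi_i$ have weight $(1,7)$ and trivial character. Their span is an equivariant image of $\Lambda^2V$, hence is $S_4$-stable. As $d\varphi_i=O(w)$, they are cusp forms.

Let $W=\det(\varphi,\partial_u\varphi,\partial_v\varphi)$. It is nonzero because $\pi$ has open image. The vector identity $(\varphi\times p)\times(\varphi\times q)=\det(\varphi,p,q)\,\varphi$ gives
$$\Phi_1\wedge\Phi_2=\varphi_0W,\qquad\Phi_2\wedge\Phi_0=\varphi_1W,\qquad\Phi_0\wedge\Phi_1=\varphi_2W.\tag{2}$$
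By (1), the wedge of two elements of $\mathcal M_1^0$ has character $\det^{-1}=\det^2$. Thus $W$ has character $\det^2$ and weight $12$. By (S2) it is a constant multiple of $\zeta^2$, so
$$\mathcal M_0^2=WM.\tag{3}$$
We therefore have an $M$-linear map
$$\iota:\mathcal M_1^0\to M^3,\qquad \iota(F)=\frac1W\,(F\wedge\Phi_0,\ F\wedge\Phi_1,\ F\wedge\Phi_2).$$
It is injective because $\Phi_1\wedge\Phi_2\ne0$. From $\sum\varphi_i\Phi_i=0$ and (2) we get
$$\varphi\cdot\iota(F)=0,\qquad\iota\Big(\sum h_i\Phi_i\Big)=\varphi\times h\quad(h\in M^3).\tag{4}$$

Now use the exactness of the Koszul complex
$$0\to M\xrightarrow{\ \varphi\ }M^3\xrightarrow{\ \varphi\times\ }M^3\xrightarrow{\ \varphi\,\cdot\ }M.\tag{5}$$
For any $F\in\mathcal M_1^0$, (4) and (5) give $\iota(F)=\varphi\times h$ for some $h\in M^3$. By injectivity, $F=\sum h_i\Phi_i$. Likewise $\sum h_i\Phi_i=0$ if and only if $\varphi\times h=0$, that is, if and only if $h\in M\varphi$.

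Finally, the generators span $\Lambda^2V\cong s[2,1,1]$, and the relation spans the trivial representation $\Lambda^3V\subset V\otimes\Lambda^2V$. ∎

*Exactness of (5).* For completeness, suppose $\varphi\cdot f=0$. Setting $\varphi_1=\varphi_2=0$ shows that $f_0=\varphi_1h_2-\varphi_2h_1$ for some $h_1,h_2$. After subtracting $\varphi\times(0,h_1,h_2)$ we may assume $f_0=0$. Then $\varphi_1f_1=-\varphi_2f_2$, so $f=(0,\varphi_2h_0,-\varphi_1h_0)=\varphi\times(h_0,0,0)$ for some $h_0$. Next, if $\varphi\times h=0$, then $\varphi_0h_i=\varphi_ih_0$. So $\varphi_0$ divides $h_0$ and $h\in M\varphi$.

**Remark.** The proof does not really need $\zeta$, since (3) follows from (S1) alone. For $f\in\mathcal M_0^2$, write $f/W=fW^2/W^3=P/Q$ with $P,Q\in M$ coprime. Suppose $Q$ is not constant. The fibres of $\pi$ are discrete, so at a general point of the curve $Q=0$ in $\mathbb B$ the map $\pi$ has the local form $(s,t)\mapsto(s^e,t)$, with the curve given by $s=0$. There $W$ vanishes to order $e-1$, while $P/Q$ has a pole of order at least $e$. This contradicts the holomorphy of $f$.

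## 4. The other modules

In this section and the next, $\{a,b,m,n\}=\{1,2,3,4\}$. As in [CG], put $X_1=\Phi_0+\Phi_1+\Phi_2$ and $X_{i+2}=-\Phi_i$. These forms are characterised by
$$\sum X_a=0,\qquad\sum x_a\otimes X_a=4\sum\varphi_i\otimes\Phi_i.$$
Hence $\sum x_aX_a=0$. Since the tensor on the right is invariant, $\sigma X_a=\operatorname{sgn}(\sigma)X_{\sigma(a)}$. Applying $S_4$ to $X_2=-\Phi_0$ gives
$$X_m=\text{const}\cdot(p\,dq-q\,dp),\qquad p=x_a-x_b,\quad q=x_a-x_n.\tag{6}$$

Define
$$\delta_a=\prod_{b\ne a}(x_a-x_b),\qquad L_a=\frac{\delta_aX_a}{\zeta^2}.$$
The $L_a$ are meromorphic forms of weight $(1,4)$ and character $\det$, and $\sigma L_a=L_{\sigma(a)}$.

Lagrange interpolation gives $\sum_a x_a^r/\delta_a=0$ for $r=0,1,2$. So the vectors $(1/\delta_a)_a$ and $(x_a/\delta_a)_a$ are a basis of the solutions of $\sum y_a=\sum x_ay_a=0$ over the field of meromorphic functions. Therefore
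$$L_a=B+x_aA,\qquad\text{where}\quad B=\tfrac14\sum L_a,\quad A=\frac{L_a-L_b}{x_a-x_b}\tag{7}$$
do not depend on the indices. Finally put
$$C_{ab}=\frac{(x_a-x_b)L_mL_n}{\zeta},\qquad D_a=\frac{\zeta L_a^2}{\delta_a},\qquad E_a=\frac{L_a^3}{\delta_a}.$$

**Theorem 2.** *The following $M$-modules are free, with the bases shown.*

| Module | Basis | Weights $k$ | $S_4$-types |
|---|---|---|---|
| $\mathcal M_1^1$ | $A,\ B$ | $1,4$ | $s[1^4],\ s[4]$ |
| $\mathcal M_1^2$ | $\zeta A,\ \zeta B$ | $7,10$ | $s[4],\ s[1^4]$ |
| $\mathcal M_2^0$ | $D_1,D_2,D_3$ | $5,5,5$ | $s[3,1]$ |
| $\mathcal M_2^1$ | $C_{14},C_{24},C_{34}$ | $5,5,5$ | $s[3,1]$ |
| $\mathcal M_2^2$ | $A^2,\ AB,\ B^2$ | $2,5,8$ | $s[4],\ s[1^4],\ s[4]$ |
| $\mathcal M_3^0$ | $E_1,E_2,E_3,E_4$ | $3,3,3,3$ | $s[2,1,1]\oplus s[1^4]$ |

*Proof.* **Holomorphy.** Poles can occur only along an irreducible component $Z$ of $\{\zeta=0\}$. Since $\pi$ has discrete fibres, exactly one of the six differences, say $p=x_a-x_b$, vanishes identically on $Z$.

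Let $\nu$ be the order along $Z$, and let $e=\nu(\zeta)\ge1$. By (S3),
$$\nu(p)=\nu(\delta_a)=\nu(\delta_b)=3e,\qquad\nu(\delta_m)=\nu(\delta_n)=0.$$
As $\nu(dp)\ge3e-1\ge2e$, formula (6) gives $\nu(X_m),\nu(X_n)\ge2e$. Hence
$$\nu(L_a),\ \nu(L_b)\ge e,\qquad\nu(L_m),\ \nu(L_n)\ge0.$$
It follows that $\nu\ge0$ on $B$, on $A=(L_m-L_n)/(x_m-x_n)$, and on every $D$ and $E$. The same holds for every $C$, whose numerator contains $p$, $L_a$ or $L_b$.

**Independence.** The forms $A,B$ are independent over the meromorphic functions, because $\Phi_1,\Phi_2$ lie in their span. By (7), the $L_a$ are pairwise non-proportional linear forms in $A,B$. So three of their squares are independent, and so are their four cubes (Vandermonde). The products $L_2L_3,\ L_1L_3,\ L_1L_2$ are independent too, as one sees by evaluating at the zero of each factor. Thus each row of the table has nonzero determinant.

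**Generation.** By (1), that determinant has weight $6$ in the first row and weight $18$ in the others. We claim that the determinant of *any* $j+1$ forms of the module lies in $\zeta M$ for the first row, and in $\zeta^3M$ for the others. Granting this, the determinant of the proposed basis is a nonzero constant times $\zeta$, respectively $\zeta^3$. Cramer's rule then expresses every form in this basis with coefficients in $M$.

For the first row the claim follows from (1) and (S2). For the others, (1) shows that the determinant lies in $M$.

The element $\operatorname{diag}(1,1,\rho)\in G$ acts by $(u,v)\mapsto(\rho u,v)$. So in a form of character $\det^\ell$, the coefficient of $du^r\,dv^{j-r}$ vanishes on $Z=\{u=0\}$ unless $r\equiv\ell\pmod3$. In particular $\zeta$ vanishes on $Z$, so $\pi(Z)$ is an infinite subset of a line $x_a=x_b$.

Since $j\ge1$, one whole row of the coefficient matrix vanishes on $Z$. The determinant is therefore divisible by $x_a-x_b$ in $M$. The set of all these determinants is $S_4$-stable, so each is divisible by all six differences, hence by $\zeta^3$. This proves the claim.

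**Types.** By (7), $B$ is invariant and $A$ transforms by the sign character. We have $\sigma E_a=\operatorname{sgn}(\sigma)E_{\sigma(a)}$. The $D_a$ are permuted, and $\sum D_a=\zeta\sum(B+x_aA)^2/\delta_a=0$. Finally $C_{ab}=N_b-N_a$, where the expressions $N_a=(\zeta A)^{-1}\prod_{b\ne a}L_b$ are permuted. These facts give the last column. ∎

Up to scalars and numbering, $A$, $B$ and the $E_a$ are the Eisenstein series $E_{1,1}$, $E_{1,4}$ and $E_i$ of [CG].

## 5. The cusp forms

Call a relation *linear* if its coefficients lie in $V$.

**Theorem 3.**

1. *$\Sigma_1^2=\mathcal M_1^2$, $\Sigma_2^0=\mathcal M_2^0$, $\Sigma_2^1=\mathcal M_2^1$, and $\Sigma_2^2=A\,\Sigma_1^1\oplus M\,L_1L_2$.*
2. *$\Sigma_3^0$ has eight generators of weight $(3,6)$, of type $s[3,1]\oplus s[2,2]\oplus s[2,1,1]$. Its relations are generated by four linear ones, of type $s[4]\oplus s[3,1]$.*
3. *$\Sigma_1^1$ has five generators of weight $(1,7)$, of type $s[2,2]\oplus s[2,1,1]$. Its relations are generated by three linear ones, of type $s[2,1,1]$.*

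*Proof.* By (S4), the differences $x_1-x_b$ have order $0$ in $w$, and the other three have positive order. Since $\operatorname{ord}\zeta^3=3$, those three have order $1$. So for $b\neq1$ we have $\operatorname{ord}\delta_b=2$. As $\operatorname{ord}X_b\ge1$, this gives
$$\operatorname{ord}L_b\ge1,\qquad\operatorname{ord}E_b\ge1\qquad(b\ne1).$$
We saw in §4 that $A\wedge B$ is a nonzero constant times $\zeta$. So $L_1\wedge L_2=(x_1-x_2)\,A\wedge B$ has order $1$, which forces
$$\operatorname{ord}L_1=\operatorname{ord}E_1=\operatorname{ord}A=0.$$

By symmetry, $A$ is nonzero at every cusp, while $L_a$ and $E_a$ are nonzero at the $a$-th cusp only. The ideal of that cusp in $M$ is $\mathfrak p_a=(x_b-x_m,\ x_b-x_n)$. Therefore
$$\sum f_aL_a\ \text{ is cuspidal}\iff f_a\in\mathfrak p_a\text{ for all }a\iff\sum f_aE_a\ \text{ is cuspidal}.\tag{8}$$

*Part 1.* The orders above show that $\zeta A$, $\zeta B$ and all $D_a$ and $C_{ab}$ have positive order. Their spans are $S_4$-stable, so they are cusp forms. For the last assertion, Theorem 2 gives $\mathcal M_2^2=A\,\mathcal M_1^1\oplus M\,L_1L_2$. Here $L_1L_2$ is cuspidal and $A$ vanishes at no cusp.

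*Part 2.* Let $P=\bigoplus_a\mathfrak p_ae_a\subset M^4$, with $S_4$ permuting the $e_a$. Each $\mathfrak p_a$ is generated by two linear forms $p,q$ with the single relation $p\otimes q-q\otimes p$. The stabiliser $S_3$ of $a$ acts irreducibly on $\langle p,q\rangle$, and by the sign character on the relation. Inducing to $S_4$, we find that $P$ is presented by

* eight generators, of type $s[3,1]\oplus s[2,2]\oplus s[2,1,1]$;
* four linear relations, of type $s[2,1,1]\oplus s[1^4]$.

By (8) and Theorem 2, the map $e_a\mapsto E_a$ gives $P\otimes\operatorname{sgn}\cong\Sigma_3^0$.

*Part 3.* By (7), the $L_a$ are a basis of $\mathbb CB\oplus VA$. So they generate $\mathcal M_1^1$ in all weights except $(1,1)$, where there is no nonzero cusp form. By (8), the map $e_a\mapsto L_a$ gives $\Sigma_1^1\cong P/K$, where
$$K=\ker(M^4\to\mathcal M_1^1)\cong\ker(M\otimes V\to M)\otimes\mathbb CA.$$
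By (5), $K$ is generated by $\Lambda^2V\otimes\mathbb CA\cong s[3,1]$, which lies in the span of the eight generators of $P$. This leaves five generators of the stated type. Their relations are generated by the images of the four relations of $P$.

In weight $(1,10)$, the module $\mathcal M_1^1$ has dimension $10+6$, and the four cusps impose independent conditions. So the space of linear relations has dimension $3\cdot5-12=3$. Being a quotient of $s[2,1,1]\oplus s[1^4]$, it is $s[2,1,1]$. ∎

The dimension formulas that [CG] takes as input for these modules now follow as corollaries. For example, by Theorem 1 the space of forms of weight $(1,3k+1)$ and trivial character has dimension $3\binom k2-\binom{k-1}2=k^2-1$ for $k\ge1$.
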